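\documentclass[12pt]{article}
\usepackage{amsmath}
\begin{document}
\begin{center}
{\Large\bf Quantum-critical dynamics of random\\ two-dimensional antiferromagnets}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}
\vspace{0.3in}

\noindent
The finite temperature spin dynamics of two-dimensional antiferromagnets with quenched randomness is studied at the transition from N\'{e}el order to a quantum disordered phase. The universal scaling functions of the wavevector-dependent and local susceptibilities are obtained to order $1/N$ at the random fixed point of the $O(N)$ model. The local susceptibility, $\chi_L''\sim|\omega|^{\mu}$, is shown to violate the scaling law $\mu=\eta/z$; at leading order $\mu=-56/(3\pi^2N)$. The relation which replaces this law is determined through order $1/N^2$. Consequences for neutron scattering and for simulations are discussed.

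\begin{verbatim}
PACS Nos 75.10.J, 75.40.G, 05.30
\end{verbatim}

\newpage
Neutron scattering from the lightly doped cuprates~\cite{expt} finds a local spin susceptibility, $\chi_L$, whose frequency ($\omega$) dependence is governed by the temperature ($T$). Sachdev and Ye (SY)~\cite{sy} traced this to the quantum-critical (QC) region~\cite{chn} above a $T=0$ transition at which magnetic order is lost. They computed the QC scaling functions of a non-random antiferromagnet (AFM) to order $1/N$, and that theory has since been carried much further~\cite{csy,later}. However, as SY stressed, randomness is a relevant perturbation, so the ultimate low $T$ behavior belongs to another fixed point. Simulations show that this fixed point has finite disorder and power-law scaling~\cite{svv,mott}. Goldman {\em et al.}~\cite{gtnb} found it in the $1/N$ expansion and obtained the exponents $z$, $\eta$ and $\nu$ to order $1/N$ (see also Refs.~\cite{ma,hastings}). To our knowledge, its order-parameter scaling functions at $T>0$ have not been computed.

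In this paper we compute them to order $1/N$. The results, Eqns.~(\ref{Phi}) and (\ref{F}), reduce the entire effect of randomness to one-dimensional integrals and have no adjustable parameters. We also find that the law $\mu=\eta/z$, proposed by SY for both random and non-random N\'{e}el transitions, fails at the random fixed point. It is replaced by
\begin{equation}
\mu=\frac{\eta-\zeta}{z},\qquad
\zeta=(z-1)-\left(4\ln2-\tfrac13\right)(z-1)^2+O(1/N^3).
\label{main}
\end{equation}
At leading order this gives $\mu=-56/(3\pi^2N)$, whereas $\eta/z=-24/(3\pi^2N)$. All results are statements about the $1/N$ expansion; non-perturbative effects of rare regions are not included.

The mechanism behind (\ref{main}) has antecedents. Moments of the order parameter have independent exponents in classical random magnets~\cite{ludwig}. Multifractality enters the local dynamics at Anderson transitions~\cite{chalker}, and rare ordered clusters control the autocorrelations at infinite-randomness fixed points~\cite{ri}. Narovlansky and Aharony~\cite{na} showed that operators which are non-local in time acquire their own dimensions in random quantum systems. We apply their observation to the order parameter, and will also use their method for obtaining $z$ at weak disorder.

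We have in mind AFMs in which the randomness leaves no uncompensated Berry phases, {\em e.g.\/} a bilayer with dimer dilution~\cite{svv}. The N\'{e}el order is then an $N$-component field $\phi$ ($N=3$) with action
\begin{equation}
S=\frac12\int d\tau\, d^2r\left\{(\partial_\tau\phi)^2+(\nabla\phi)^2
+i\lambda\left[\phi^2-N\left(\frac1g+h(\vec r)\right)\right]\right\}.
\label{action}
\end{equation}
We set $\hbar$, $k_B$ and the bare velocity to unity. The field $\lambda$ imposes the length constraint, and $h$ is static and Gaussian, with $\overline{h(\vec r)h(0)}=(\pi w/32)\,\delta^2(\vec r)$ and a momentum cutoff $\Lambda$. Randomness in the velocity is irrelevant. At $w=0$ the critical point $g=g_c$ has, to order $1/N$, the exponents~\cite{csy}
\begin{equation}
\eta_0=\frac{\epsilon}{4},\qquad \Delta\equiv3-\frac1{\nu_0}=2-\epsilon,
\qquad\mbox{where}\quad\epsilon\equiv\frac{32}{3\pi^2N}.
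\end{equation}
We take from Ref.~\cite{gtnb} the leading-order flow of the disorder strength, $dw/d\ell=2w(\epsilon-w)$. Here $w$ is normalized so that $z=1+w$, as will be checked below, and our $N$ is twice theirs. The stable fixed point is at $w=\epsilon$.

We begin with the scaling forms. Let $\chi(k,\omega)$ be the disorder-averaged susceptibility of one component of $\phi$, with $\vec k$ measured from the ordering wavevector. Let $\chi_L=\int d\vec k\,\chi$, where $d\vec k\equiv d^2k/(4\pi^2)$. At $g=g_c$ one writes~\cite{sy}
\begin{equation}
\chi=\frac{a_1}{T^{(2-\eta)/z}}\,\Phi(x,y),\qquad
\chi_L''=a_3|\omega|^{\mu}F(y),\qquad
x=\frac{a_2k}{T^{1/z}},\quad y=\frac{\omega}{T},
\label{scale}
\end{equation}
with non-universal constants $a_{1,2,3}$. The law $\mu=\eta/z$ follows if $\int d\vec x\,{\rm Im}\,\Phi$ converges. It does converge when momentum is conserved. In a random system, however, a low energy mode has weight at arbitrarily large $k$, and the question has to be reexamined.

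Consider the product of $n$ fields at one point in space and at $n$ distinct times,
\begin{equation}
O_n=\phi(\vec r,\tau_1)\cdots\phi(\vec r,\tau_n).
\end{equation}
A $\phi$ or $\lambda$ line with large spatial momentum $p$ decays as $e^{-p|\tau|}$, while a disorder line is independent of $\tau$. An ultraviolet divergent subgraph containing $O_n$ therefore consists of clusters which are local in time and are tied together only by disorder lines. By $O(N)$ symmetry, its counterterm has a vector operator at each $\tau_j$; it may also have factors like $\int d\tau\,\lambda$. Every choice other than $O_n$ itself has a dimension larger by at least $1-O(1/N)$. Hence $O_n$ is multiplicatively renormalized to all orders. Its dimension, $x_n$, does not depend upon the spin or replica indices of the fields. We have $2x_1=z+\eta$, but the disorder lines between clusters allow $x_n\neq nx_1$. We define $\zeta=2x_1-x_2$.

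The average autocorrelation function is the expectation value of $O_2$, and so decays as $\tau^{-x_2/z}$ at $T=0$. Thus
\begin{equation}
\mu=-1+x_2/z=(\eta-\zeta)/z .
\label{mu}
\end{equation}
In the N\'{e}el phase the local ordered moments $m_i$ obey $\overline{m_i^n}\sim|g-g_c|^{\nu x_n}$. As $\overline{m_i^2}\geq\overline{m_i}^{\,2}$, we must have $\zeta\geq0$, {\em i.e.\/} $\mu\leq\eta/z$. Note that $\nu x_2$ is the exponent of the Edwards-Anderson order parameter. The first equality in (\ref{mu}) is thus the formula SY gave for the spin-glass transition, which we now see applies to the N\'{e}el transition as well.

The same operator controls $\chi''$ at large $k$. For $r^z\ll\tau$ we have $\phi(\vec r,\tau)\phi(0,0)\sim r^{-\zeta}O_2$. The other part of the short distance expansion comes from $\tau\sim r^z$; it is polynomial in $\omega$ and does not contribute to $\chi''$. Fourier transforming in $\vec r$,
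\begin{equation}
{\rm Im}\,\Phi(x,y)\ \propto\ \frac{\Gamma(1-\zeta/2)}{\Gamma(\zeta/2)}\,
x^{-2+\zeta}\,|y|^{\mu}F(y),\qquad x\to\infty .
\label{tail}
\end{equation}
The tail is absent for $\zeta=0$. For $\zeta>0$ the integral of ${\rm Im}\,\Phi$ diverges, and $F$ is instead the amplitude of the tail.

We now compute $\Phi$. Since $w$ is of order $1/N$, the first corrections from randomness and from fluctuations of $\lambda$ simply add. The latter give the non-random functions of Refs.~\cite{sy,csy}, which we denote $\Phi_0$ and $F_0$. At $N=\infty$ they are $\Phi_0^{-1}=x^2+\Theta^2-y^2$ and $F_0=\theta(y-\Theta)/4$, where $\Theta=2\ln[(1+\sqrt5)/2]$ and we take $y>0$ throughout. To find the former we put $i\lambda=m^2+u(\vec r)$ and solve the saddle-point equation
\begin{equation}
T\sum_{\omega_n}\langle\vec r\,|(\omega_n^2-\nabla^2+m^2+u)^{-1}|\vec r\,\rangle
=\frac1g+h(\vec r)
\label{saddle}
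\end{equation}
in powers of $h$.

Let $G(k)=1/(k^2+M^2)$, with $M^2=m^2+\omega_n^2$. We will need
\begin{align}
B(p)&=\int d\vec k\,G(k)G(|\vec k+\vec p|)
=\frac1{4\pi}\int_0^1\frac{dt}{M^2+t(1-t)p^2},\label{B}\\
\Pi(p)&=T\sum_{\omega_n}B(p)=\frac1{8\pi}\int_0^1dt\,\frac{\coth(E/2T)}{E}
\equiv\frac1{8K(p)},\label{K}
\end{align}
where $E^2=m^2+t(1-t)p^2$. To find the large $p$ behavior, write $\coth(E/2T)=1+2n_B(E)$. The first term contributes $\arctan(p/2m)/(4\pi p)$ to $\Pi$, and in the second we use $E$ as the integration variable. This gives
\begin{gather}
\Pi(p)=\frac1{8p}+\frac{2P_0}{p^2}+\frac{4P_2}{p^4}+O(p^{-6}),\\
P_0=-\frac{T}{2\pi}\ln\left(2\sinh\frac{m}{2T}\right),\qquad
P_2=\frac{m^3}{6\pi}+\int_m^\infty\frac{dE}{2\pi}\,(E^2-m^2)\,n_B(E).\nonumber
\end{gather}
At $h=0$, Eqn.~(\ref{saddle}) reads $P_0=1/g-1/g_c$, so $m=\Theta T$ at $g_c$. Using $\partial P_0/\partial m^2=-\Pi(0)$ and $\partial P_2/\partial m^2=-P_0$, we have at $g_c$
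\begin{equation}
D(p)\equiv K^2(p)-p^2=O(p^{-1}),\qquad
\frac{K(0)}{2}\frac{\partial K(p)}{\partial m^2}=1+O(p^{-3}).
\label{asym}
\end{equation}
Also $K(0)=\pi\Theta T/\sqrt5$, because $\coth(\Theta/2)=\sqrt5$.

At first order in $h$, Eqn.~(\ref{saddle}) gives $u(\vec p)=-8K(p)h(\vec p)$. The spin waves therefore move in a screened random potential of variance $2\pi wK^2(p)$. At second order we need only the average of (\ref{saddle}). As $\int d\vec k\,G^2(k)G(|\vec k+\vec p|)=-\frac12\partial B/\partial m^2$, this is
\begin{equation}
\Pi(0)\,\overline u=-\pi w\int d\vec p\;K^2(p)\,\frac{\partial\Pi(p)}{\partial m^2}.
\end{equation}
The disorder contribution to $\chi^{-1}$ is $\Sigma=\overline u-2\pi w\int d\vec p\,K^2(p)G(|\vec k+\vec p|)$. After the angular integration,
\begin{equation}
\Sigma=w\int_0^\Lambda p\,dp\left[\frac{K(0)}{2}\frac{\partial K(p)}{\partial m^2}
-\frac{K^2(p)}{R}\right],\qquad
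R=\sqrt{(p^2+k^2+M^2)^2-4p^2k^2}.
\end{equation}
By (\ref{asym}), all of the cutoff dependence is in $\int p\,dp=\Lambda^2/2$ and in the elementary integral
\begin{equation}
\int_0^\Lambda\frac{p^3dp}{R}=\frac{\Lambda^2}{2}-k^2
+\frac{k^2-M^2}{2}\ln\frac{\Lambda^2}{M^2}+O(\Lambda^{-2}).
\end{equation}
The $\Lambda^2$ terms cancel. The non-random part of $\chi^{-1}$ carries a factor $(\Lambda/T)^{\eta_0}$, so the total coefficient of $\ln(\Lambda/T)$ in $\chi^{-1}$ is $(\eta_0-w)k^2+(\eta_0+w)M^2$. This is precisely the form required by (\ref{scale}), with
\begin{equation}
z=1+w=1+\frac{32}{3\pi^2N},\qquad \eta=\eta_0-w=-\frac{8}{\pi^2N},
\end{equation}
in agreement with the $T=0$ results of Ref.~\cite{gtnb}.

We absorb the term $wk^2$ in $a_2$ and choose units with $T=1$. The remainder is the universal scaling function:
\begin{equation}
\Phi^{-1}(x,y)=\Phi_0^{-1}(x,y)+\epsilon\left[\frac{x^2-M^2}{2}\ln M^2
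-\int_0^\infty\frac{D(p)}{R}\,p\,dp+S_0\right]+O(1/N^2).
\label{Phi}
\end{equation}
Here $M^2=\Theta^2-(y+i0)^2$, $R$ is evaluated at $k=x$, and $S_0$ is the convergent integral $\int_0^\infty p\,dp\,[\frac12K(0)\,\partial K/\partial m^2-1]$ at $m=\Theta$.

The bracket in (\ref{Phi}) is real for $y<\Theta$. For $y>\Theta$ put $b=\sqrt{y^2-\Theta^2}$. Inserting ${\rm Im}\,G(k)=\pi\delta(k^2-b^2)$ in $\Sigma$, we get
\begin{equation}
{\rm Im}\,\Phi^{-1}={\rm Im}\,\Phi_0^{-1}
-\frac{\epsilon}{2}\int_0^\pi d\varphi\;K^2\!\left(\sqrt{x^2+b^2-2xb\cos\varphi}\right).
\label{ImPhi}
\end{equation}
Analytic forms follow in several regimes. The spin-wave pole at $b=x$ acquires an additional, elastic, half-width
\begin{equation}
\frac{\Gamma_{\rm el}}{T}=\frac{\epsilon}{4\sqrt{x^2+\Theta^2}}
\int_0^\pi d\varphi\;K^2\!\left(2x\sin\frac\varphi2\right)
\ \to\ 
\begin{cases}
8\pi\Theta/(15N)\approx1.61/N, & x\ll1,\\
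16x/(3\pi N), & x\gg1.
\end{cases}
\end{equation}
The width near the ordering wavevector is thus a universal multiple of $T$, independent of the bare disorder. At large $x$ it is a universal fraction, $\pi(z-1)/2$, of the spin-wave energy. For $x\gg y$, Eqn.~(\ref{ImPhi}) gives ${\rm Im}\,\Phi\to\pi\epsilon\,\theta(y-\Theta)/(2x^2)$, which is the tail anticipated in (\ref{tail}). Like the non-random results, these expressions hold for $N\to\infty$ at fixed $y\neq\Theta$; they do not describe the rounding of the threshold.

We turn next to the local susceptibility. Its correction is
\begin{equation}
\delta\chi_L=-\int d\vec k\;G^2\,\Sigma
=-\frac{\overline u}{4\pi M^2}
-\frac w2\frac{\partial}{\partial M^2}\int_0^\Lambda p\,dp\,K^2(p)B(p).
\end{equation}
This is real for $y<\Theta$. For $y>\Theta$ the first term remains real, while (\ref{B}) gives ${\rm Im}\,B=\theta(p-2b)/(2p\sqrt{p^2-4b^2})$. Therefore
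\begin{equation}
\delta\chi_L''=\frac w4\,\frac{\partial}{\partial b^2}\int_{2b}^\Lambda
\frac{K^2(p)\,dp}{\sqrt{p^2-4b^2}}.
\end{equation}
The $p^2$ part of $K^2$ contributes $\Lambda^2/2-b^2+2b^2\ln(\Lambda/b)$ to the integral, and hence $(w/2)[\ln(\Lambda/b)-1]$ to $\delta\chi_L''$. This logarithm is {\em twice\/} the one required by $\mu=\eta/z$; the extra half comes from the tail at $k\gg b$. Comparing with the leading term, $1/4$, and including the non-random factor $(\omega/\Lambda)^{\eta_0}$, we find
\begin{equation}
\mu=\eta_0-2w=-\frac{56}{3\pi^2N},\qquad\zeta=w=\frac{32}{3\pi^2N}.
\label{mu1}
\end{equation}
In the convergent $D$ part we substitute $p=2b\cosh t$. After absorbing a constant in $a_3$,
\begin{equation}
F(y)=F_0(y)+\frac\epsilon4\,\theta(y-\Theta)\left[\ln\frac{y^2}{b^2}
+\frac1b\int_0^\infty dt\,\cosh t\;D'(2b\cosh t)\right]+O(1/N^2).
\label{F}
\end{equation}
The bracket tends to $\Theta^2/y^2$ for $y\gg1$, and to $-\pi^2\Theta^2/(10b^2)$ for $b\ll1$.

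We now carry the relation between $\zeta$ and $z$ to the next order. The calculation will also provide an independent derivation of $\zeta=w$. Set $T=0$, and retain only those modes of $h$ with $\Lambda e^{-\ell}<p<\Lambda$. At longer distances the critical system looks non-random, with a velocity $c(\ell)$, and with $O_n$ multiplied by a factor $Z_n(\ell)$. At the fixed point $c\sim e^{-(z-1)\ell}$ and $Z_n/Z_1^n\sim e^{(nx_1-x_n)\ell}$. Hence
\begin{equation}
\zeta-(z-1)=\frac{dX}{d\ell},\qquad X\equiv\ln\frac{c\,Z_2}{Z_1^2}.
\end{equation}
We expand $X$ in $w$ and $1/N$. The term of order $w$ will be seen to vanish. Through order $1/N^2$ we then need only the terms of order $w^2$ and $w/N$, and may put $w=\epsilon=z-1$ in both. The $1/N^2$ shift of the fixed point does not enter.

Consider first the $w^2$ term, for which we can take $N=\infty$. Now $m=0$ and $K(p)=p$. The second order term of (\ref{saddle}) contains the standard triangle integral
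\begin{equation}
\int\frac{d^3k}{(2\pi)^3}\frac1{k^2(k+p_1)^2(k-p_2)^2}=\frac1{8p_1p_2|\vec p_1+\vec p_2|},
\end{equation}
and we obtain $u=-8|\nabla|h+64h^2+O(h^3)$. At criticality $-\nabla^2+u$ has a positive zero mode $\psi=e^{f}$, so $u=\nabla^2f+(\nabla f)^2$; we normalize $\overline f=0$. With $\phi=\psi\tilde\phi$, the Lagrangian becomes $\frac12\psi^2[(\partial_\tau\tilde\phi)^2+(\nabla\tilde\phi)^2]$, and the low energy modes of $\tilde\phi$ are smooth. It follows that
\begin{equation}
Z_n=\overline{\psi^n},\qquad c^2=\sigma_e/\overline{\psi^2},
\label{Zc}
\end{equation}
where $\sigma_e$ is the effective conductivity of a medium with local conductivity $\psi^2$.

Solving for $f=f_1+f_2+\ldots$, we have
\begin{equation}
f_1(\vec p)=\frac{8h(\vec p)}{p},\qquad
f_2(\vec p)=-\int d\vec p_1\,\frac{p_1p_2+\vec p_1\cdot\vec p_2}{p^2}\,
f_1(\vec p_1)f_1(\vec p_2),
\end{equation}
with $\vec p_2=\vec p-\vec p_1$. The variance of $f_1(\vec p)$ is $2\pi w/p^2$, so the second cumulant of $f(\vec r)$ is $\kappa_2=w\ell+O(w^2)$.

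For the third cumulant, regard three momenta which sum to zero as the sides of a triangle with opposite angles $\theta_i$, and write $p_i=\rho\sin\theta_i$. Then $p_1p_2+\vec p_1\cdot\vec p_2=p_1p_2(1-\cos\theta_3)$. Omitting the momentum delta function, and counting both orientations of the triangle,
\begin{equation}
\overline{f(\vec p_1)f(\vec p_2)f(\vec p_3)}
=-\frac{8\pi^2w^2}{p_1p_2p_3\,\rho}\sum_i\tan\frac{\theta_i}{2},\qquad
d\vec p_1\,d\vec p_2=\frac{p_1p_2p_3}{4\pi^3}\,d\rho\,d\theta_1d\theta_2 .
\end{equation}
The integral of this correlator against a symmetric function $Y$ of the angles is therefore
\begin{equation}
[Y]=-\frac{6w^2\ell}{\pi}\int_0^\pi d\theta_3\,\tan\frac{\theta_3}{2}
\int_0^{\pi-\theta_3}d\theta_1\,Y,
\end{equation}
up to terms independent of $\ell$. The angular integral converges, so there are no higher powers of $\ell$. Using $\int_0^\pi(\pi-\theta)\tan(\theta/2)\,d\theta=2\pi\ln2$,
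\begin{equation}
\kappa_3=[1]=-(12\ln2)\,w^2\ell .
\end{equation}
Higher cumulants are of order $w^3$. Thus (\ref{Zc}) gives
\begin{equation}
\ln\frac{Z_n}{Z_1^n}=\binom n2(\kappa_2+\kappa_3)+\binom n3\kappa_3,\qquad
\ln\overline{\psi^2}=2\kappa_2+\tfrac43\kappa_3 .
\label{Zn}
\end{equation}

It remains to find $\sigma_e$. Let $\delta=e^{2f}-1$, and let $P=\hat p\hat p$ be the longitudinal projector on non-zero wavevectors. Then
\begin{equation}
\sigma_e=\tfrac12{\rm tr}\;\overline{(1+\delta-\delta P\delta+\delta P\delta P\delta-\ldots)} .
\end{equation}
The terms quadratic in $f$ cancel. The quartic terms may be evaluated with the Gaussian field $f_1$, and they also cancel. The reason is the duality $\sigma_e[f]\,\sigma_e[-f]=1$ of isotropic two-dimensional media~\cite{dykhne}, which fixes $\sigma_e=1$ for any symmetric distribution.

The cubic terms weight the three-point correlator by $8(\frac16-\frac12+\frac12\cos^2\theta_3)$. We symmetrize this with the identity $\sum_i\cos^2\theta_i=1-2\prod_i\cos\theta_i$, and use $\int_0^{\pi-\theta_3}2\cos\theta_1\cos\theta_2\,d\theta_1=\sin\theta_3-(\pi-\theta_3)\cos\theta_3$. The result is
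\begin{align}
\ln\sigma_e&=-\tfrac43\left[1+2\cos\theta_1\cos\theta_2\cos\theta_3\right]\nonumber\\
&=\frac{8w^2\ell}{\pi}\int_0^\pi d\theta\,(1-\cos\theta)
\left\{(\pi-\theta)\sin\theta+\cos\theta\right\}=2w^2\ell .
\label{sigma}
\end{align}
On combining (\ref{Zc}), (\ref{Zn}) and (\ref{sigma}), $\kappa_2$ drops out of $X$. This confirms that $\zeta=z-1$ at leading order, and spares us the $w^2$ correction to $\kappa_2$. We are left with
\begin{equation}
X=\tfrac13\kappa_3+\tfrac12\ln\sigma_e=(1-4\ln2)\,w^2\ell\qquad(N=\infty).
\label{Xww}
\end{equation}

Now the $w/N$ term. At first order in the disorder we can work about the exact non-random critical point. Write the perturbation as $\int d\tau\, d^2r\,\tilde h(\vec r)\,O$, where $O$ is the thermal operator of dimension $\Delta$, with unit normalization, and $\overline{\tilde h(\vec r)\tilde h(0)}=v\,\delta^2(\vec r)$. With $\xi$ a spacetime vector, the required terms in the operator product expansions are
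\begin{equation}
O(\xi)\,\phi(0)\supset\frac{C\,\phi(0)}{|\xi|^{\Delta}},\qquad
O(\xi)\,O(0)\supset-\frac{4\pi\Delta}{C_T}\,
\frac{\xi^\alpha\xi^\beta\,T_{\alpha\beta}(0)}{|\xi|^{2\Delta-1}} .
\label{ope}
\end{equation}
The second coefficient is fixed by the Ward identity~\cite{petkou}. The stress tensor $T_{\alpha\beta}$ is normalized as $\partial_\alpha\phi\,\partial_\beta\phi-\ldots$ for a free field, and its two-point coefficient $C_T$ is measured in units of that of one free scalar. We use the published values~\cite{petkou,gs}
\begin{equation}
C^2=\frac{4}{\pi^2N}\left(1+\frac{24}{\pi^2N}+\ldots\right),\qquad
C_T=N\left(1-\frac{40}{9\pi^2N}+\ldots\right),
\label{data}
\end{equation}
and the Fourier transform
\begin{equation}
I_s(p)=\int d^3\xi\,\frac{e^{ip\cdot\xi}}{|\xi|^s}
=\pi^{3/2}2^{3-s}\,\frac{\Gamma((3-s)/2)}{\Gamma(s/2)}\,p^{s-3}.
\end{equation}

By the first expansion in (\ref{ope}), a mode $\tilde h(\vec p)$ multiplies each slow field by a static factor, $1-CI_\Delta(p)\tilde h(\vec p)e^{i\vec p\cdot\vec r}$. Corrections which involve only one of the fields cancel in $Z_2/Z_1^2$. So a shell of modes at momentum $p$ gives
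\begin{equation}
\frac{d}{d\ell}\ln\frac{Z_2}{Z_1^2}=\frac{v\,p^2}{2\pi}\,C^2I_\Delta^2(p).
\label{zeta1}
\end{equation}

The same shell adds $-\frac12\overline{(\int\tilde hO)^2}$ to the action, and here we insert the second expansion~\cite{na}. With $s=2\Delta-1$, the transform of $\xi^\alpha\xi^\beta T_{\alpha\beta}/|\xi|^s$ is $-(3-s)(5-s)I_s\,p^\alpha p^\beta T_{\alpha\beta}/p^4$. As $T_{\alpha\beta}$ is traceless, $p^\alpha p^\beta T_{\alpha\beta}$ averages to $-p^2T_{00}/2$ over spatial directions. A term $\gamma\int T_{00}$ in the action rescales time and changes $\ln c$ by $-\gamma$. Hence
\begin{equation}
-\frac{d\ln c}{d\ell}=\frac{v\Delta}{2C_T}\,(3-s)(5-s)\,I_s(p).
\label{z1}
\end{equation}

At large $N$ both (\ref{zeta1}) and (\ref{z1}) reduce to $8\pi v/N$, which is $w$. For any $N$ both are proportional to $v\,p^{2\Delta-4}$, and their ratio is
\begin{equation}
\frac{\sqrt\pi\,C^2C_T}{\Delta}\,
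\frac{\Gamma^2((3-\Delta)/2)\,\Gamma(\Delta-1/2)}{\Gamma^2(\Delta/2)\,\Gamma(4-\Delta)}
=1+\left(\frac94-\frac5{12}-\frac52\right)\epsilon+\ldots
=1-\frac23\,\epsilon+\ldots
\label{ratio}
\end{equation}
The first two corrections come from (\ref{data}). The third comes from the explicit dependence on $\Delta$, whose logarithmic derivative at $\Delta=2$ is $-\frac12+2+1$.

Adding the contributions of (\ref{Xww}) and (\ref{ratio}), we have
\begin{equation}
\frac{dX}{d\ell}=(1-4\ln2)\,w^2-\tfrac23\,\epsilon w .
\end{equation}
At $w=\epsilon=z-1$ this establishes (\ref{main}). We emphasize that (\ref{main}) is a relation between exponents: $z$ and $\eta$ are themselves known only to order $1/N$.

The higher moments follow with no further work. At first order in $v$ a disorder line joins only two of the fields in $O_n$, so the $w/N$ term is proportional to $\binom n2$. Then (\ref{Zn}) gives, for fixed $n$,
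\begin{equation}
x_n=nx_1-\binom n2\zeta+(12\ln2)\binom n3(z-1)^2+O(1/N^3).
\end{equation}
The $n$th moment of the autocorrelation function decays as $\tau^{-x_{2n}/z}$. The derivative at $n=0$ gives the decay on a typical site, $\tau^{-1-\mu_{\rm typ}}$, with
\begin{equation}
z\,\mu_{\rm typ}=\eta+(z-1)+\left(4\ln2+\tfrac13\right)(z-1)^2+O(1/N^3).
\end{equation}
At leading order $\mu_{\rm typ}=+8/(3\pi^2N)$. The average and typical exponents therefore have opposite signs at large $N$: the divergence of $\chi_L$ is due to a minority of sites.

Finally, we consider experiments and simulations. SY quote $\mu=-0.41\pm0.05$ for La$_{1.96}$Sr$_{0.04}$CuO$_4$, and they associated negative $\mu$ with randomness. Eqn.~(\ref{mu1}) confirms this sign in a controlled expansion. Simulations for $N=3$ give $z=1.310(6)$ and $2-\eta=2.15(10)$~\cite{svv}, so that $\eta/z\approx-0.11$. With the same central values, (\ref{main}) yields $\mu\approx-0.35$ if $\zeta$ is taken to first order, and $\mu\approx-0.17$ if it is taken to second order. The series is evidently not quantitative at $N=3$. Moreover, the cuprates have frustration and Berry phases which are absent from (\ref{action}).

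Two predictions do not depend upon the numerical value of $\zeta$, provided it remains positive. ({\em i\/}) At low $T$ the weight in $\chi_L''$ lies mainly in the tail (\ref{tail}), whose shape in $k$ is independent of $\omega$ and $T$. Integrating neutron data over a fixed window of $k$ then measures $(\eta-\zeta)/z$, while a window that shrinks as $T^{1/z}$ measures $\eta/z$. ({\em ii\/}) The ratio $\overline{m_i^2}/\overline{m_i}^{\,2}$ diverges as $|g-g_c|^{-\nu\zeta}$ on approaching the transition from the N\'{e}el side. Both can be tested in the dimer-diluted bilayer. For $N=2$ the same results apply to the single-particle spectrum at the superfluid to Mott glass transition~\cite{mott}.

\begin{thebibliography}{99}
\bibitem{expt} B. Keimer {\em et al.}, Phys. Rev. Lett. {\bf 67}, 1930 (1991); S.M. Hayden {\em et al.}, {\em ibid.} {\bf 66}, 821 (1991).
\bibitem{sy} S. Sachdev and J. Ye, Phys. Rev. Lett. {\bf 69}, 2411 (1992).
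\bibitem{chn} S. Chakravarty, B.I. Halperin and D.R. Nelson, Phys. Rev. B {\bf 39}, 2344 (1989).
\bibitem{csy} A.V. Chubukov, S. Sachdev and J. Ye, Phys. Rev. B {\bf 49}, 11919 (1994), and references therein.
\bibitem{later} E. Katz, S. Sachdev, E.S. S{\o}rensen and W. Witczak-Krempa, Phys. Rev. B {\bf 90}, 245109 (2014); O. Diatlyk, F.K. Popov and Y. Wang, arXiv:2309.02347.
\bibitem{svv} R. Sknepnek, T. Vojta and M. Vojta, Phys. Rev. Lett. {\bf 93}, 097201 (2004).
\bibitem{mott} T. Vojta {\em et al.}, Phys. Rev. B {\bf 94}, 134501 (2016).
\bibitem{gtnb} H. Goldman, A. Thomson, L. Nie and Z. Bi, Phys. Rev. B {\bf 101}, 144506 (2020); arXiv:1909.09167.
\bibitem{ma} H. Ma, arXiv:2205.11542.
\bibitem{hastings} For earlier large $N$ studies see Y.B. Kim and X.-G. Wen, Phys. Rev. B {\bf 49}, 4043 (1994); M.B. Hastings, {\em ibid.} {\bf 64}, 024517 (2001).
\bibitem{ludwig} A.W.W. Ludwig, Nucl. Phys. B {\bf 330}, 639 (1990).
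\bibitem{chalker} J.T. Chalker and G.J. Daniell, Phys. Rev. Lett. {\bf 61}, 593 (1988).
\bibitem{ri} H. Rieger and F. Igl\'{o}i, Europhys. Lett. {\bf 39}, 135 (1997).
\bibitem{na} V. Narovlansky and O. Aharony, arXiv:1803.08529; O. Aharony and V. Narovlansky, arXiv:1803.08534.
\bibitem{dykhne} J.B. Keller, J. Math. Phys. {\bf 5}, 548 (1964); A.M. Dykhne, Sov. Phys. JETP {\bf 32}, 63 (1971).
\bibitem{petkou} A.C. Petkou, Ann. Phys. (N.Y.) {\bf 249}, 180 (1996); Phys. Lett. B {\bf 359}, 101 (1995).
\bibitem{gs} M. Goykhman and M. Smolkin, arXiv:1911.08298. The relative correction to $C$ is their $W_{\phi\phi s}$, reproduced below Eqn.~(2.22) of N. Chai, M. Goykhman and R. Sinha, arXiv:2103.10168. In three dimensions it equals $9\eta_0/2=12/(\pi^2N)$.
\end{thebibliography}
\end{document}
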